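\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\cube}[1]{\langle #1\rangle}

\newcommand{\smA}[1]{\draw (#1-.5,0) to[out=0,in=270] (#1,.5)
  (#1,-.5) to[out=90,in=180] (#1+.5,0);}
\newcommand{\smB}[1]{\draw (#1-.5,0) to[out=0,in=90] (#1,-.5)
  (#1,.5) to[out=270,in=180] (#1+.5,0);}
\newcommand{\onestate}[1]{\begin{tikzpicture}[scale=.6,thick,baseline=-.5ex]
  #1{0}\end{tikzpicture}}
\newcommand{\twostate}[2]{\begin{tikzpicture}[scale=.55,thick,baseline=-.5ex]
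  \draw (-1,0)--(-.5,0) (.5,0)--(1.5,0) (2.5,0)--(3,0) (0,.5)--(0,1) (2,.5)--(2,1)
  (0,-.5) to[out=270,in=270] (2,-.5); #1{0} #2{2}\end{tikzpicture}}

\title{A short construction of Khovanov homology\\ for links in $\#^r(S^2\times S^1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Willis's theorem that Khovanov homology extends to links in
$\#^r(S^2\times S^1)$ which meet each belt sphere an even number of times. The difficult step,
invariance under pushing a strand around a belt sphere, is reduced to the fact that the
Reidemeister~2 maps for an overstrand and for an understrand have the same formulas. The proof
works over $\Z$ and uses neither infinite twists nor the functoriality of Khovanov homology. We
then check that the resulting groups are those of Rozansky and Willis.
\end{abstract}

\section{Introduction}

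Khovanov \cite{Kho1} assigned to a link in $S^3$ bigraded homology groups whose graded Euler
characteristic is the Jones polynomial. The theory extends to tangles, with values either in
complexes of bimodules over arc algebras \cite{Kho2} or in complexes of cobordisms \cite{BN}.
Rozansky \cite{Roz} used Hochschild homology of the bimodules to treat links in $S^2\times S^1$,
and showed that the answer is a limit of Khovanov homologies of links with many full twists.
Willis \cite{Wil} took this limit as the definition, and so extended the theory to
$M^r:=\#^r(S^2\times S^1)$.

Our purpose is to give a short proof of the main theorem of that paper,
\cite[Theorem~1.1]{Wil}, in the following form. The symbols $\h$ and $\q$ denote shifts of the
homological and quantum gradings.

\begin{theorem}\label{thm:main}
Let $\L\subset M^r$ be an oriented link meeting each of the belt spheres $S_1,\dots,S_r$ in an
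even number of points, and let $\eta_i$ be its algebraic intersection number with $S_i$. To each
diagram $D$ of $\L$ is associated a bigraded complex $KC(D)$ of free abelian groups, bounded above
and finitely generated in each homological degree. If $D$ and $D'$ represent isotopic links, then
there is a homotopy equivalence
\[
KC(D')\simeq(\h\q^3)^{m}KC(D)\qquad\text{for some }m\in\eta_1\Z+\dots+\eta_r\Z .
\]
Thus the homology $Kh(\L)$ of $KC(D)$, with coefficients in any ring, is an invariant of $\L$ up to
an overall shift, and there is no shift when $\L$ is null-homologous. For $r=0$ it is the usual
Khovanov homology.
\end{theorem}

Here is an outline. We push $\L$ into a handlebody, draw it on a disc with $r$ holes, and insert a
bar complex $P_n$ wherever $n$ strands pass through a belt sphere. Apart from Reidemeister moves,
there are then two things to check: a tangle can slide through $P_n$, and a strand passing over
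all $n$ strands next to $P_n$ can be replaced by one passing under them (Figure~\ref{fig:pass}).
The first is formal. The second corresponds to the surgery-wrap move of \cite{Wil}, and it is
where the difficulty lies.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6,thick]
\foreach \x in {1,2,3,4} {\draw (\x,-1.6)--(\x,2);}
\draw[white,line width=6pt] (0,1)--(5,1);
\draw (0,1)--(5,1);
\draw[fill=white] (.5,-1) rectangle (4.5,0);
\node at (2.5,-.5) {$P_n$};
\node at (-1,1) {$O_n$};
\node at (7,.2) {$\sim$};
\begin{scope}[xshift=9cm]
\draw (0,1)--(5,1);
\foreach \x in {1,2,3,4} {\draw[white,line width=6pt] (\x,.5)--(\x,1.5); \draw (\x,-1.6)--(\x,2);}
\draw[fill=white] (.5,-1) rectangle (4.5,0);
\node at (2.5,-.5) {$P_n$};
\node at (6,1) {$U_n$};
\end{scope}
\end{tikzpicture}
\caption{The tangles $O_n$ and $U_n$ stacked on $P_n$, for $n=4$.}
\label{fig:pass}
\end{figure}

Every term of $P_n$ has a gap into which the horizontal strand can be pulled by Reidemeister~2
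moves. The problem is to know what this does to the differential. In \cite{Wil} the new
differential is identified with the old one. This takes a perturbation formula for multicones,
functoriality up to sign for dotted cobordisms, a coherent choice of signs, and the computation of
one further cobordism map (Sections 2.2 and 2.3 and Lemmas 3.10--3.12 there). We never identify the
new differential. The two sides of Figure~\ref{fig:pass} have the same resolutions, and we observe
that they are simplified by \emph{the same} maps $\iota$ and $\pi$. If $d''$ is the remaining part
of the differential, then the new differential is $\pi d''\iota$ on both sides, and nothing more is
needed.

\subsection{Earlier work}

The invariant is due to Rozansky and Willis, as is the idea of using the gaps. The bar
construction of $P_n$, with its contracting homotopy, is Hogancamp's \cite{Hog}. Its use for links
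in a handlebody appears in work of Hogancamp, Rose and Wedrich \cite{HRW}, and the sliding property
is also known; see \cite[Proposition~2.6]{RSWWZ}. We include the short proofs. The
Reidemeister~2 maps are Bar-Natan's \cite{BN}. The idea of comparing an overstrand with an
understrand in the middle degree, where their resolutions agree, comes from the proof of the
sweep-around move by Morrison, Walker and Wedrich \cite[Section~3]{MWW}, though we use none of
their results. What we believe to be new is the proof of wrap invariance in
Section~\ref{sec:pass}. The only fact about Khovanov homology that we quote in proving
Theorem~\ref{thm:main} is Reidemeister invariance for tangles.

\subsection{Organization of the paper}

Section~\ref{sec:bar} defines $P_n$ and proves its two properties. Section~\ref{sec:def} describes
diagrams in $M^r$ and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:example}
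contains an example. Section~\ref{sec:twist}, which is not needed for Theorem~\ref{thm:main},
recovers the approximation by full twists and shows that our groups are those of \cite{Wil}.

\section{The complex for a belt sphere}\label{sec:bar}

\subsection{Overview, conventions, and notation}

\begin{itemize}
\item Khovanov's functor sends a circle to $\A=\Z[x]/(x^2)$, with $1$ in $q$-degree $1$ and $x$ in
$q$-degree $-1$. A birth $\beta$ inserts $1$. A death $\gamma$ sends $1\mapsto0$ and $x\mapsto1$. A
saddle acts by the multiplication $\mu$ or by the comultiplication $\Delta$, where
$\Delta(1)=1\otimes x+x\otimes1$ and $\Delta(x)=x\otimes x$.
\item A \emph{flat} tangle is one without crossings. The product $TT'$ is $T$ stacked above $T'$,
and $1_n$ is the identity tangle. A \emph{matching} $a$ of $n$ points is a flat tangle with $n$ top
endpoints, no bottom endpoints and no circles. Its reflection in a horizontal line is $\bar a$.
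\item For a tangle diagram $T$, let $\cube T$ be its cube of resolutions, in which a resolution
with $i$ $1$-smoothings is shifted by $\h^i\q^i$. If $T$ is oriented, with $n_+$ positive and $n_-$
negative crossings, put $KC(T)=\h^{-n_-}\q^{n_+-2n_-}\cube T$. Reidemeister moves preserve the
homotopy type of $KC(T)$ in Bar-Natan's cobordism category, and planar gluing of tangles
corresponds to tensor product of complexes \cite[Theorems 1 and 2]{BN}.
\item Complexes of flat tangles are always bounded above, with finitely many tangles in each
degree. A \emph{closure} of such a complex is obtained by gluing it in the plane to finitely many
others so that no endpoints remain, forming the tensor product, and applying Khovanov's functor. We
write $C\sim C'$ if corresponding closures of $C$ and $C'$ always have isomorphic bigraded
homology. This relation is implied by homotopy equivalence and is preserved by gluing.
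\end{itemize}

\begin{definition}\label{def:P}
For $n=2p$, let
\[
E=\bigoplus_a\q^{-p}\,a\bar a ,
\]
the sum being over the matchings of $n$ points. Let $\varepsilon\colon E\to1_n$ be given on
$a\bar a$ by the $p$ saddles joining each arc of $a$ to its reflection. It preserves the
$q$-grading. Define
\[
P_n=\big(\cdots\to E^3\to E^2\to\underline{E}\big),\qquad
Q_n=\big(\cdots\to E^2\to E\to\underline{1_n}\big),
\]
with the underlined terms in degree $0$. The differential on $E^k$ is
$\sum_{i=1}^k(-1)^{i-1}\varepsilon_i$, where $\varepsilon_i$ applies $\varepsilon$ to the $i$th
factor. It squares to zero because cobordisms with disjoint supports commute. Up to the sign of the
differential, $Q_n$ is the cone of $\varepsilon\colon P_n\to1_n$.
\end{definition}

Let $O_n$ (respectively $U_n$) be the tangle in which one horizontal strand passes over
(respectively under) $n$ vertical strands. This section proves the following.

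\begin{theorem}\label{thm:local}
Let $n$ and $n'$ be even.
\begin{enumerate}[(i)]
\item If $T$ is a tangle with $n$ top and $n'$ bottom endpoints, then
$P_n\cube T\sim\cube T P_{n'}$.
\item We have $\cube{O_n}P_n\sim\cube{U_n}P_n$.
\end{enumerate}
\end{theorem}

We need one standard piece of homological algebra.

\begin{lemma}\label{lem:row}
Let $(C^{i,j},d',d'')$ be a double complex of graded abelian groups, with $C^{i,j}=0$ whenever $i$
or $j$ is large. If the $d'$-homology is concentrated in degree $i=p$, then
\[
H^{p+j}(\operatorname{Tot}C)\cong H^j\big(H^p(C,d'),d''\big).
\]
In particular, if $(C,d')$ is acyclic then so is $\operatorname{Tot}C$.
\end{lemma}

\begin{proof}
The filtration by $j$ is finite in each total degree, and the first page of its spectral sequence
is supported on a single line.
\end{proof}

\subsection{Sliding a tangle through $P_n$}

\begin{lemma}\label{lem:contract}
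For every matching $c$ of $n$ points, $Q_nc$ and $\bar c\,Q_n$ are contractible.
\end{lemma}

\begin{proof}
The diagram $\bar cc$ consists of $p$ circles. Their births define a map
$\nu\colon c\to\q^{-p}c\,\bar cc\subset Ec$. Applying $\varepsilon$ merges each new circle into the
corresponding arc of $c$, so $\varepsilon\nu=1_c$. Define $H\colon E^kc\to E^{k+1}c$ to be $(-1)^k$
times $\nu$ applied to the bottom factor $c$. In $dH$ the term $\varepsilon_{k+1}$ contributes the
identity, and the other terms contribute $-Hd$. Hence $dH+Hd=1$. Reflecting the argument treats
$\bar c\,Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Apply $\varepsilon$ to either copy of $P$ to get chain maps
\[
\cube TP_{n'}\longleftarrow P_n\cube TP_{n'}\longrightarrow P_n\cube T .
\]
The cone of the left map is $Q_n\cube TP_{n'}$. View any closure of it as a double complex, with
$d'$ the differential of $Q_n$ and $d''$ the rest. A flat tangle in $\cube TP_{n'}$ has no strand
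running from top to bottom, so its top endpoints are joined by a matching $c$. The $d'$-complex is
therefore a direct sum of closures of complexes $Q_nc$. It is acyclic by Lemma~\ref{lem:contract},
and so is the total complex by Lemma~\ref{lem:row}. The right map is handled in the same way.
\end{proof}

\subsection{Passing from over to under}\label{sec:pass}

A crossing of a horizontal and a vertical strand has the two smoothings
\[
A=\onestate{\smA}\,,\qquad\qquad B=\onestate{\smB}\,.
\]
The $0$-smoothing is $A$ in $O_n$ and $B$ in $U_n$. The resolutions of both tangles are indexed by
the words in $\{A,B\}^n$, read from left to right.

Let $a$ be a matching of $n=2p$ points, and close $O_na$ and $U_na$ with the same flat diagram. The
two resulting complexes have the same underlying group $K$, a direct sum over words, but they have
different differentials:
\begin{itemize}
\item $d_O$ is the sum of the saddles changing an $A$ to a $B$, each with a sign $-1$ for every $B$
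to its left;
\item $d_U$ is the sum of the saddles changing a $B$ to an $A$, each with a sign $-1$ for every $A$
to its left.
\end{itemize}
The degree of a word is its number of $B$'s for $d_O$, and its number of $A$'s for $d_U$. So the
two complexes have the same graded group $K^p$ in homological degree $p$.

\begin{lemma}\label{lem:key}
There are a graded group $G$ and graded maps $\iota\colon G\to K^p$ and $\pi\colon K^p\to G$ such
that the following holds both for $d=d_O$ and for $d=d_U$. The homology of $(K,d)$ is concentrated
in degree $p$, we have $d\iota=0$ and $\pi d=0$, and $\iota$ and $\pi$ induce mutually inverse
isomorphisms between $G$ and $H^p(K,d)$.
\end{lemma}

\begin{proof}
We induct on $p$, taking $G=K$ when $p=0$. For $p>0$, choose an arc of $a$ that joins two adjacent
points. The two crossings on this arc have four resolutions:
\[
\begin{array}{cccc}
\twostate{\smA}{\smA}\quad&\quad\twostate{\smB}{\smA}\quad&
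\quad\twostate{\smA}{\smB}\quad&\quad\twostate{\smB}{\smB}\\[4ex]
AA=Y&BA=X&AB=Y\sqcup\bigcirc&BB=Y.
\end{array}
\]
Here $X$ and $Y$ are the two flat tangles with these four endpoints and no circles; in $X$ the arc
has been pulled clear of the horizontal strand. We use the same letters for the corresponding
groups, so that $Y\sqcup\bigcirc$ becomes $Y\otimes\A$. Write $s$ for the saddle between $X$ and
$Y$, in either direction.

For $d_O$ the complex of the two crossings runs from $AA$ to $BB$, and for $d_U$ it runs from $BB$
to $AA$. Omitting $q$-shifts, both have the form
\[
Y\xrightarrow{\ d^0\ }X\oplus(Y\otimes\A)\xrightarrow{\ d^1\ }Y,\qquad
d^0(y)=(sy,\Delta y),\qquad d^1(\xi,z)=\pm(\mu z-s\xi).
\]
For $d_O$ the sign is $+$, the map $\Delta$ splits the circle off the right arc of $Y$, and $\mu$
merges it into the left arc. For $d_U$ the sign is $-$, and left and right are exchanged. In both
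cases
\[
\gamma\Delta=1,\qquad\mu\beta=1,\qquad\gamma\beta=0,
\]
where $\beta$ and $\gamma$ are the birth and death of the circle. Define
\begin{equation}\label{eq:R2}
\iota_0(\xi)=(\xi,\beta s\xi),\qquad\pi_0(\xi,z)=\xi-s\gamma z .
\end{equation}
These maps preserve $q$-degree. \emph{They involve neither $\Delta$ nor $\mu$, so they are the same
for $d_O$ and $d_U$.}

The three identities give $d^1\iota_0=0$, $\pi_0d^0=0$, $\pi_0\iota_0=1$ and $\pi_0(0,\beta y)=0$.
Moreover the middle group is the direct sum
\[
d^0(Y)\oplus\iota_0(X)\oplus\beta(Y),
\]
since the map $(d^0,\iota_0,\beta)$ is triangular, with identities on the diagonal, with respect to
the summands $Y\otimes x$, $X$, $Y\otimes1$. The map $d^1$ carries $\beta(Y)$ isomorphically onto
$Y$. All of these maps are supported near the chosen arc, so they commute with the saddles at the
other crossings. Consequently, for either differential, $K$ is the direct sum of the image of
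$\iota_0$ and two cones of isomorphisms, and $\pi_0$ is the projection onto the first summand.

Let $K'$ be the group for the matching obtained from $a$ by deleting the chosen arc; the arc that
was pulled clear becomes part of the closure. Then $\iota_0$ identifies $K'$, shifted by $\h\q$,
with the first summand, except for a sign. Each of $AB$ and $BA$ contains one $A$ and one $B$, so
for both differentials the saddles to the right of the chosen arc have changed sign. Let
$\zeta\colon K'\to K'$ multiply a word by $-1$ for every $B$ to the right of that arc. It
anticommutes with those saddles and commutes with the others. Hence
\[
\iota_0\zeta\colon\h\q K'\to K\qquad\text{and}\qquad\zeta\pi_0\colon K\to\h\q K'
\]
are chain maps, mutually inverse on homology, for $d_O$ and for $d_U$. Composing them with the maps
that induction provides for $K'$ gives $\iota$ and $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
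Fix a closure, and list $\cube{O_n}$ or $\cube{U_n}$ first among its tensor factors. We obtain two
double complexes, with differentials $(d_O,d'')$ and $(d_U,d'')$, where $d''$ is the differential
of all the other factors, including $P_n$. In first degree $p$ they have the same group $C^p$ and
the same differential $d''$.

Each flat tangle in $P_n$ has a matching at its top. So if we forget $d''$, the two complexes are
direct sums of the complexes $(K,d_O)$ and $(K,d_U)$ of Lemma~\ref{lem:key}, with one summand for
each choice of a flat tangle in every other factor. Take the direct sum of the maps given by that
lemma, and again denote the result by $\iota\colon G\to C^p$ and $\pi\colon C^p\to G$. Then both
the $d_O$-homology and the $d_U$-homology are concentrated in degree $p$, and both are identified
with $G$ by $\iota$ and $\pi$. Under either identification, the differential induced by $d''$ is
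$\pi d''\iota$. By Lemma~\ref{lem:row}, both total complexes have homology
$\h^pH(G,\pi d''\iota)$.
\end{proof}

\section{Khovanov homology in $M^r$}\label{sec:def}

\subsection{Links and their diagrams}

Let $\Sigma$ be a planar disc with $r$ holes, and let $\alpha_1,\dots,\alpha_r$ be disjoint arcs,
with $\alpha_i$ running from the $i$th hole to the outer boundary. We realize $M^r$ as the double
$V\cup V'$ of the handlebody $V=\Sigma\times[-1,1]$. The belt sphere $S_i$ is the double of the disc
$\alpha_i\times[-1,1]$.

A \emph{diagram} is an oriented link diagram $D$ on $\Sigma$ that is transverse to the $\alpha_i$
and has no crossings on them. It represents a link in $V\subset M^r$, which meets $S_i$ in
$n_i=|D\cap\alpha_i|$ points. We draw $\alpha_i$ horizontally with its hole on the left, so that
these $n_i$ strands are vertical. The number $\eta_i$ depends only on the homology class of the
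link, and $n_i\equiv\eta_i\pmod 2$. So the condition that all $n_i$ be even is preserved by
isotopy.

\begin{proposition}\label{prop:moves}
Every link in $M^r$ is isotopic to one represented by a diagram. Two diagrams of isotopic links are
related by a sequence of the following moves.
\begin{itemize}
\item[(R)] Planar isotopies through diagrams, and Reidemeister moves away from the $\alpha_i$.
\item[(S)] Sliding a crossing, a cup or a cap across some $\alpha_i$.
\item[(W)] Exchanging $O_{n_i}$ and $U_{n_i}$ immediately above some $\alpha_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\alpha_i'$ be a parallel copy of $\alpha_i$ just above it, and let $\Omega_i\subset V'$ be the
mirror copy of the disc $\alpha_i'\times[-1,1]$. The handlebody $V'$ is a regular neighbourhood of
a wedge $\Gamma$ of $r$ circles, the $i$th of which crosses $\Omega_i$ once, at its centre. The
complement of $\Gamma$ is $V$ with an open collar attached. A generic link misses $\Gamma$, so it
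can be pushed into $V$, and the result is well defined up to isotopy in $V$. By Reidemeister's
theorem for $\Sigma\times[-1,1]$ and general position with respect to the $\alpha_i$, an isotopy in
$V$ changes the diagram by moves (R) and (S).

A generic isotopy in $M^r$ meets $\Gamma$ at finitely many times, and at each of them one strand
passes transversely through one edge, say the $i$th. Let $\L^*$ be the link at such a time. By an
ambient isotopy preserving $\Gamma$, move the intersection point to the centre of $\Omega_i$,
straighten the strand near it into $\Omega_i$, and expand a thin neighbourhood of $\Gamma$ to all
of $V'$. We may thus assume that $\L^*\cap V'$ is the diameter of $\Omega_i$ that mirrors
$\alpha_i'\times\{0\}$.

Up to isotopy in the complement of $\Gamma$, the links just before and just after $\L^*$ are
obtained by pushing this diameter onto the two halves of $\partial\Omega_i$. One half runs along
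$\alpha_i'\times\{1\}$, over the rest of the link, and the other runs along
$\alpha_i'\times\{-1\}$, under it. Put the tangle $\L^*\cap V$ in general position, with its two
ends leaving $\partial\alpha_i'$ on the side away from $\alpha_i$, and with only vertical strands
between $\alpha_i$ and $\alpha_i'$. The two links then have diagrams that differ by (W).
\end{proof}

\subsection{Defining the complex}

\begin{definition}\label{def:KC}
Let $D$ be a diagram with every $n_i$ even, and with $n_+$ positive and $n_-$ negative crossings.
Regard $D$ as a diagram in the plane, and draw a thin box around the $n_i$ strands that cross
$\alpha_i$. Fill the $i$th box with $P_{n_i}$, tensor with the cube of resolutions of the rest of
$D$, apply Khovanov's functor, and shift by $\h^{-n_-}\q^{n_+-2n_-}$. The result is $KC(D)$, and
its homology is $Kh(D)$.
\end{definition}

\subsection{Invariance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
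By construction $KC(D)$ is bounded above, and is free of finite rank in each homological degree.
For $r=0$ there are no boxes, and it is Khovanov's complex.

We check the moves of Proposition~\ref{prop:moves}. Moves (R) take place outside the boxes, so they
preserve $Kh(D)$ by Reidemeister invariance for tangles. Moves (S) do not change $n_\pm$, so they
preserve $Kh(D)$ by Theorem~\ref{thm:local}(i). By Theorem~\ref{thm:local}(ii), a move (W)
preserves the homology before the final shift is applied. The $n_i$ crossings switched by this move
have signs adding up to $e=\pm\eta_i$. Switching them adds $e$ to $n_-$ and subtracts $e$ from
$n_+$, so the final shift changes by $(\h\q^3)^{-e}$.

Hence $Kh(D')\cong(\h\q^3)^mKh(D)$ with $m\in\eta_1\Z+\dots+\eta_r\Z$. A complex of free abelian
groups is determined up to homotopy equivalence by its homology. Applying this in each $q$-degree
gives $KC(D')\simeq(\h\q^3)^mKC(D)$, and this equivalence survives any change of coefficients. If
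$\L$ is null-homologous, then every $\eta_i$ is zero, and so $m=0$.
\end{proof}

\section{An example in $M^1=S^2\times S^1$}\label{sec:example}

Let $D$ consist of two parallel copies of the core of the annulus. The closure of $E^{k+1}$ is a
cyclic chain of $k+1$ circles, and each $\varepsilon_i$ merges two neighbours. So $KC(D)$ is the
Hochschild complex of $\Z[x]/(x^2)$, with $1$ in $q$-degree $0$ and $x$ in $q$-degree $-2$. The
normalized Hochschild complex has generators $1\otimes x^{\otimes k}$ and $x\otimes x^{\otimes k}$
in homological degree $-k$. Its only nonzero differentials are
$1\otimes x^{\otimes k}\mapsto2\,x\otimes x^{\otimes(k-1)}$ for even $k>0$. Therefore
\[
Kh^{i,j}(D)\cong
\begin{cases}
\Z&\text{if $(i,j)=(-k,-2k)$ with $k=0$ or $k>0$ odd},\\
\Z&\text{if $(i,j)=(-k,-2k-2)$ with $k\geq0$ even},\\
\Z/2&\text{if $(i,j)=(-k,-2k-2)$ with $k>0$ odd},\\
0&\text{otherwise}.
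\end{cases}
\]
This agrees with the table in \cite[Section~4.1]{Wil}.

\section{Comparison with the infinite full twist}\label{sec:twist}

The proof of Theorem~\ref{thm:main} is complete. We now show that its invariant is the one
constructed in \cite{Wil}. The approximation by twists is due to Rozansky and Willis; we derive it
from Theorem~\ref{thm:local}.

\subsection{Powers of the full twist}

Following \cite{Roz}, we use gradings adapted to framed tangles. For a diagram $T$ with $c$
crossings, put $[T]=(\h\q)^{-c/2}\cube T$; half-integers occur only as overall shifts. If $T$ has
writhe $w$, then $KC(T)=(\h\q^3)^{w/2}[T]$. So $[T]$ is an invariant of the blackboard-framed
tangle, and a positive curl multiplies it by $\tau=(\h\q^3)^{-1/2}$. Let $\F_n$ be the right-handed
full twist on $n$ strands. Let $\Theta_n$ be $\F_n$ with a positive curl on each strand, that is,
the full twist of a ribbon.

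The first lemma is a form of Dirac's belt trick.

\begin{lemma}\label{lem:belt}
If $n$ and $k\geq0$ are even, then $[\Theta_n^k]P_n\sim P_n$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$ and $k=2$. Put $u=\sigma_1\cdots\sigma_{n-1}$ and
$v=\sigma_{n-1}\cdots\sigma_1$, so that $u^n=v^n=\F_n$. In $U_n$ and in $O_n$, join the right end
of the horizontal strand to the rightmost top endpoint, and turn its left end upward. From $U_n$ we
obtain $u$ with a positive curl, and from $O_n$ we obtain $v^{-1}$ with a negative curl.
Theorem~\ref{thm:local}(ii) therefore gives $\tau[u]P_n\sim\tau^{-1}[v^{-1}]P_n$. By
Theorem~\ref{thm:local}(i) we can slide $P_n$ up to any factor of a braid word and back again, so
\[
[\Theta_n^2]P_n\simeq(\tau[u])^n(\tau[v])^nP_n
\sim(\tau^{-1}[v^{-1}])^n(\tau[v])^nP_n\simeq P_n.\qedhere
\]
\end{proof}

The \emph{through-degree} of a flat tangle is the number of its strands that run from top to
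bottom. Call a complex \emph{$k$-bounded} if it is homotopy equivalent to a finite complex in which
tangles of through-degree $t$ occur only in homological degrees at most $-kt^2/2$. The next
estimate and its proof are those of \cite[Theorem~8.3]{Roz} and \cite[Section~2]{Wil}, written in
the present gradings.

\begin{lemma}\label{lem:bound}
For all $n\geq0$ and $k\geq1$, the complex $[\Theta_n^k]$ is $k$-bounded.
\end{lemma}

\begin{proof}
An extension of $k$-bounded complexes is $k$-bounded. So, for a finite complex $C$, the product
$[T]C$ is $k$-bounded provided that $\h^i[T]\delta$ is $k$-bounded for each flat tangle $\delta$ of
$C$, where $i$ is the degree of $\delta$. If $\delta$ has through-degree $t$, factor it as
$\delta'\delta''$ through $t$ points, where $\delta'$ consists of cups and $t$ through-strands.

For $k=1$ we induct on $n$, the case $n=0$ being trivial. Up to framed isotopy,
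$\Theta_{n+1}=J_{n+1}(\Theta_n\sqcup1_1)$, where $J_{n+1}$ is the braid
$\sigma_n\cdots\sigma_1\sigma_1\cdots\sigma_n$ with a positive curl on its last strand. Let
$\delta$ have degree at most $-t^2/2$. Sliding the cups upward gives
\[
[J_{n+1}](\delta\sqcup1_1)\simeq(\delta'\sqcup1_1)[J_{t+1}](\delta''\sqcup1_1).
\]
After its curl is replaced by $\tau$, the complex $[J_{t+1}]$ contains the identity in degree
$-t-\frac12$. Its other resolutions have through-degree at most $t-1$ and degree at most
$t-\frac12$. The total degrees are thus at most $-(t+1)^2/2$ and $-(t-1)^2/2$ respectively, as
required.

Now induct on $k$, and let $\delta$ have degree at most $-kt^2/2$. Cups slide through a twisted
ribbon, so $[\Theta_n]\delta\simeq\delta'[\Theta_t]\delta''$. By the case $k=1$, this contributes
tangles of through-degree $t'\leq t$ in degrees at most
$-kt^2/2-(t')^2/2\leq-(k+1)(t')^2/2$.
\end{proof}

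\subsection{The stable limit}

Definition~\ref{def:KC} makes sense for any oriented diagram $D$ in the plane with $r$ boxes, each
containing an even number $n_i$ of parallel strands. Let $\eta_i$ be the algebraic count of the
strands in the $i$th box. For $\vec k=(k_1,\dots,k_r)$, let $D(\vec k)$ be the diagram of a link in
$S^3$ obtained by filling the $i$th box with $\F_{n_i}^{k_i}$.

\begin{theorem}\label{thm:twist}
Suppose that every $k_i$ is even and at least $k\geq1$. Then, as $q$-graded groups,
\[
H^j\big(KC(D)\big)\cong
H^j\Big((\h\q^3)^{-\frac12\sum_ik_i\eta_i^2}\,KC\big(D(\vec k)\big)\Big)
\qquad\text{for all }j>n_+(D)-2k+1 .
\]
\end{theorem}

\begin{proof}
Choose $C_i\simeq[\Theta_{n_i}^{k_i}]$ as in Lemma~\ref{lem:bound}. It lies in degrees at most $0$.
Since $n_i$ is even, its terms in degrees greater than $-2k$ have through-degree zero; they form a
subcomplex $C_i'$. By Lemma~\ref{lem:belt}, we may compute $Kh(D)$ with $C_iP_{n_i}$ in the $i$th
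box.

Now apply $\varepsilon\colon C_iP_{n_i}\to C_i$ in one box at a time. The cone of this map is a
closure of $C_iQ_{n_i}$. The closure of $C_i'Q_{n_i}$ is an acyclic subcomplex, by
Lemmas~\ref{lem:contract} and~\ref{lem:row}, and the quotient lies in degrees at most $n_+(D)-2k$.
So the homology does not change in the stated range. At the end, the $i$th box contains $C_i$. The
writhe of $\Theta_{n_i}$ is $\eta_i^2$, and therefore
$C_i\simeq(\h\q^3)^{-k_i\eta_i^2/2}KC(\F_{n_i}^{k_i})$.
\end{proof}

\begin{corollary}
The groups assigned in \cite{Wil} to any diagram of $\L\subset M^r$ are the groups $Kh(D)$ for a
diagram $D$ of $\L$ on $\Sigma$. In particular, the two invariants coincide.
\end{corollary}

\begin{proof}
A diagram in the sense of \cite{Wil} determines a planar diagram $D_0$ with $r$ boxes, one at the
insertion point on each surgery line. The link is recovered by $0$-surgery on a circle around each
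box. The groups constructed there are, in each degree, the stable value as $\vec k\to\infty$ of the
homology of
\[
\h^{\sum_ik_i(n_i^--2p_i^2)}\,\q^{\sum_ik_i(2n_i^--n_i^+-2p_i(p_i+1))}\,KC\big(D_0(\vec k)\big)
\]
\cite[Definition~3.6 and Corollary~3.8]{Wil}. Here $n_i=2p_i$, and $n_i^\pm$ count the positive and
negative crossings of $\F_{n_i}$. Since $n_i^-=(n_i^2-\eta_i^2)/2$ and $n_i^++n_i^-=n_i(n_i-1)$,
this shift is the one in Theorem~\ref{thm:twist}.

Choose disjoint paths from the right side of each box to infinity, avoiding the other boxes. Push
every strand that crosses one of these paths along it and over its box. This is an isotopy in the
complement of the surgery circles. It preserves each $\eta_i$, and it changes $D_0(\vec k)$ by an
isotopy in $S^3$, so the stable groups are unchanged. The result is a diagram $D$ on $\Sigma$, with
the $i$th hole just to the left of the $i$th box and with $\alpha_i$ running through the box and
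along the path. By Theorem~\ref{thm:twist}, the stable groups are $Kh(D)$.
\end{proof}

\end{document}
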